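\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{assumption}[Th]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\allowdisplaybreaks

\begin{document}
\title[Moments and almost sure rates]
{Moments and Almost Sure Rates of\\ Space-Time Approximations\\
for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\"ongy and Millet estimated the mean square error of implicit and explicit
space-time approximations of strongly monotone stochastic evolution equations.
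We show that the stability inequality behind their rate holds in $L_p(\Omega)$
exactly for $p$ below a critical exponent $p^*>2$ of the scheme, and we find the
best lower bound for $p^*$ in terms of the monotonicity and Lipschitz constants.
The explicit scheme is treated under the sharp step size condition. Almost sure
convergence holds with a loss of $1/p^*$ in the order, and this loss can occur.
For finite difference approximations of quasilinear stochastic PDEs with gradient
noise we obtain every almost sure order below $1/2$, in any dimension, although
high moments of Euler approximations of such equations can diverge.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\hookrightarrow H\hookrightarrow V^*$ be a normal triple of separable Hilbert
spaces and $W$ a $d_1$-dimensional Wiener process. This paper concerns the
numerical solution of
\begin{equation}\label{u}
u(t)=u_0+\int_0^tA(s,u(s))\,ds+\int_0^tB(s,u(s))\,dW(s),\quad t\in[0,T],
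\end{equation}
where $A$ and $B=(B_k)$ map $V$ into $V^*$ and $H^{d_1}$, respectively. The noise
may thus be as strong as the drift, like the gradient noise in a second order
stochastic PDE. For the solvability of \eqref{u} we refer to \cite{KR}.

Gy\"ongy and Millet proved the convergence of Euler schemes for \eqref{u} in
\cite{GM05}, and estimated the error of the implicit time discretization in
\cite{GM07}. In \cite{GM09} they take triples
$V_n\hookrightarrow H_n\hookrightarrow V_n^*$, linear maps $\Pi_n:V\to V_n$,
a step $\tau=T/m$ and the schemes
\begin{equation}\label{scheme}
u_{i+1}=u_i+\tau A_{i+\theta}(u_{i+\theta})+B_i(u_i)\,\Delta_iW,
\quad i=0,\dots,m-1.
\end{equation}
Here $t_i=i\tau$, $\Delta_iW=W(t_{i+1})-W(t_i)$, and the scheme is implicit for
$\theta=1$ and explicit for $\theta=0$. Put
$$
e_i=\Pi_nu(t_i)-u_i,\qquad
\cE^2=\max_i|e_i|_{H_n}^2+\tau\sum_i\|e_i\|_{V_n}^2 .
$$
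Suppose that $u$ is regular, and that the discrete operators are strongly monotone
with constant $\lambda$, Lipschitz with constants $L_1$ and $L_2$, and consistent
of order $\rho=\tau^\nu+\varepsilon_n$, where $0<\nu\le1/2$. Then, by Theorems 4.4
and 5.2 of \cite{GM09},
\begin{equation}\label{GM}
E\cE^2\le CE|e_0|^2_{H_n}+C\rho^2 .
\end{equation}
For the explicit scheme they assume $\|v\|_{V_n}^2\le\vartheta(n)|v|^2_{H_n}$ and
\begin{equation}\label{oldCFL}
L_1\tau\vartheta(n)+2\sqrt{L_1L_2\tau\vartheta(n)}\le q<\lambda .
\end{equation}

Estimate \eqref{GM} gives no higher moments. As $\sum_m m^{-2\nu}=\infty$, it does
not even give almost sure convergence when $m$ runs through all integers. Strong
rates have since been obtained for several equations with non-Lipschitz drift
\cite{BHL,LQ}, and mean square rates for the Navier--Stokes equations with transport
noise \cite{BMPW}. Higher moments and almost sure rates are known for semilinear
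equations with noise of lower order \cite{CvN}, and discrete maximal regularity in
$L_p$ is known for linear schemes with a given noise integrand \cite{EV}. We know of
no such results for \eqref{scheme} with noise of top order. Already for the equation
itself, higher moments then require a condition depending on $p$; see
\cite{BV,NS,GHV}.

In the present paper we determine how far \eqref{GM} extends in these directions.
We replace \eqref{oldCFL} by
\begin{equation}\label{newCFL}
L_1\tau\vartheta(n)\le\lambda-\mu\quad\text{for some }\mu>0,
\end{equation}
which cannot be relaxed, and put $\mu=\lambda$ for the implicit scheme. Let $p^*$ be
the supremum of the exponents $p$ for which the scheme is stable in $L_p(\Omega)$
with respect to its starting values. Theorem \ref{stab}, the main result on
stability, says that the scheme is stable in $L_p(\Omega)$ under arbitrary adapted
perturbations if and only if $p<p^*$, and that
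$$
p^*\ge2+\mu/L_2 .
$$
If the initial error is of order $\rho$, it follows that
$$
E\cE^p\le C\rho^p\quad\text{for }p<p^*,\qquad
\cE_N=o(N^{\gamma}\rho_N)\ \text{ a.s.\ for }\gamma>1/p^* .
$$
The first estimate requires $p$-th moments of the regularity and consistency bounds.
The second holds along any sequence of discretizations, indexed by $N$, and requires
no moments. This is Theorem \ref{rate}, the main result on the rate of convergence.

One might expect all moments and every almost sure order below $\nu$.
Theorem \ref{sharp} shows that this is false. For any $\lambda$ and $L_2$ there is an
equation satisfying the hypotheses of \cite{GM09} whose implicit Euler scheme has
$p^*=2+\lambda/L_2$ and almost sure order exactly $1/2-1/p^*$. For $\nu<1/p^*$ a
scheme covered by \eqref{GM} can diverge almost surely.

For noise of transport type the loss in the almost sure order disappears, provided
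the scheme is bounded in mean square in a stronger norm. This is
Theorem \ref{transport}. We apply it to the quasilinear stochastic PDEs of
\cite{GM09}, and obtain every almost sure order below $1/2$ for finite difference
schemes in any dimension. In \cite{GM09} the nonlinear finite difference schemes are
treated in mean square and in one dimension. The usual argument through moments of
all orders is not available here: for $du=D^2u\,dt+\beta Du\,dW$ the high moments of
the implicit Euler approximations grow exponentially in $m$, while the solution is
bounded.

Several ideas are borrowed. The bound $2+\lambda/L_2$ is the discrete form of the
conditions in \cite{BV,NS,GHV}. Lemma \ref{scalar} follows the a priori estimate in
\cite{GHV}, and the unstable modes in Theorem \ref{sharp} are modelled on \cite{BV}.
The proof of Theorem \ref{stab} adapts the good-$\lambda$ method \cite{Bu}, the
comparison argument of Caffarelli and Peral \cite{CP}, and Gehring's lemma \cite{Ge}.
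Separating stability from consistency is standard, see \cite{BIK}. For mean square
stability of linear schemes see \cite{LPT}.

Throughout, $p\ge2$. The letters $C$ and $c$ stand for positive constants which may
depend on $p$, $T$, $d_1$ and the constants in the assumptions, but never on $n$
or $m$. For $b=(b_k)$ we write $|b|^2=\sum_k|b_k|^2$ and $b\,dW=\sum_kb_k\,dW^k$.

\section{Conditions on equation \eqref{u} and on the schemes}

\subsection{Conditions on equation \eqref{u}}

We work on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},P)$ with the usual
conditions, and $W$ is an $(\cF_t)$-Wiener process. The operators $A$ and $B$ are
jointly predictable in $(t,\omega)$ and Borel in $v\in V$.

\begin{assumption}[Regularity]\label{R}
Equation \eqref{u} has a solution $u$ such that almost surely $u_0\in V$ and
$$
\cR^2:=\int_0^T\big(\|A(s,u(s))\|_V^2+\|B(s,u(s))\|_V^2\big)\,ds<\infty .
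$$
\end{assumption}

Then \eqref{u} holds in $V$, and we take the continuous $V$-valued version of $u$.
Set $I_i=(t_i,t_{i+1}]$ and
$$
\Theta^2=\sum_{i<m}\int_{I_i}\big(\|u(s)-u(t_i)\|_V^2+\|u(t_{i+1})-u(s)\|_V^2\big)\,ds .
$$

\begin{lemma}\label{osc}
We have $E\Theta^p\le C\tau^{p/2}E\cR^p$, and
$E\Theta^p\one_{\cR<r}\le C\tau^{p/2}r^p$ for all $r>0$.
\end{lemma}

\begin{proof}
For $t\in I_i$ define $\Phi_t:V\to L_2(0,T;V\times V)$ by
$\Phi_tv=(\one_{[t,t_{i+1}]}v,\one_{[t_i,t]}v)$. The norm of $\Phi_tv$ is
$\sqrt\tau\|v\|_V$, and $\Theta$ is the norm of
$$
\int_0^T\Phi_tA(t,u(t))\,dt+\int_0^T\Phi_tB(t,u(t))\,dW(t).
$$
The Cauchy--Schwarz and Burkholder--Davis--Gundy (BDG) inequalities give the first
estimate. For the second, stop both integrals when the integral defining $\cR^2$
reaches $r^2$.
\end{proof}

\subsection{Description of the schemes}

Fix $\theta\in\{0,1\}$ and a set of pairs $(n,m)$. We call the corresponding schemes
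\eqref{scheme} a \emph{family}. For each $n$,
$V_n\hookrightarrow H_n\hookrightarrow V_n^*$ is a normal triple of separable Hilbert
spaces with norms $\|\cdot\|$, $|\cdot|$ and $|\cdot|_*$, where $|v|\le\|v\|$. The
linear maps $\Pi_n:V\to V_n$ have norm at most $K$. We shall often use the norm
$$
[v]=(|v|^2+\tau\|v\|^2)^{1/2}.
$$
For $0\le i\le m$ the operators $A_i:\Omega\times V_n\to V_n^*$ and
$B_i:\Omega\times V_n\to H_n^{d_1}$ depend on $(n,m)$ and are
$\cF_{t_i}\otimes\mathcal B(V_n)$-measurable. The scheme starts from an
$\cF_0$-measurable element of $V_n$.

\begin{assumption}\label{S}
There are constants $\lambda,L_1>0$ and $K,L,L_2\ge0$ such that, for each member of
the family, almost surely for all $i$ and $v,w\in V_n$, the differences $e=v-w$,
$a=A_i(v)-A_i(w)$ and $b=B_i(v)-B_i(w)$ satisfy

\noindent{\bf(S1)} (Strong monotonicity)
$2\langle a,e\rangle+|b|^2\le-\lambda\|e\|^2+L|e|^2$,

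\noindent{\bf(S2)} (Lipschitz conditions)
$|a|_*^2\le L_1\|e\|^2$ and $|b|^2\le L_2\|e\|^2+K|e|^2$.

\noindent{\bf(S3)} (Step size) If $\theta=1$, then $L\tau\le1$, and we put
$\mu=\lambda$. If $\theta=0$, then $V_n=H_n$ as sets,
$\|v\|^2\le\vartheta(n)|v|^2$, and \eqref{newCFL} holds with a fixed $\mu>0$.
\end{assumption}

If $\theta=1$, then $v\mapsto v-\tau A_i(v)$ is strongly monotone and Lipschitz from
$V_n$ to $V_n^*$. So it has a measurable inverse, and the scheme is well defined. If
$\theta=0$, then by duality $|a|^2\le\vartheta(n)|a|_*^2$, and hence
$\tau|a|^2\le\lambda\|e\|^2$. In both cases
\begin{equation}\label{mon}
2\langle a,e\rangle+|b|^2+(1-\theta)\tau|a|^2\le-\mu\|e\|^2+L|e|^2 ,
\end{equation}
where terms carrying the factor $1-\theta$ are omitted when $\theta=1$.

Fix $\nu\in(0,1/2]$ and numbers $\varepsilon_n\ge0$, and let
$\rho=\tau^\nu+\varepsilon_n$. Consistency is needed only along the solution. We
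measure it by the random variable $\chi\ge0$ defined by
\begin{multline}\label{chi}
\rho^2\chi^2=\sum_{i<m}\int_{I_i}\Big(|\Pi_nA(s,u(s))-A_{i+\theta}(\Pi_nu(s))|_*^2\\
+|\Pi_nB(s,u(s))-B_i(\Pi_nu(s))|^2\Big)\,ds .
\end{multline}

\begin{rk}\label{compare}
Conditions (S1) and (S2) are (ST1), (ST3) and the Lipschitz condition on $B_i$ of
\cite{GM09}, here imposed for all $0\le i\le m$. Conditions (R1) and (R3) of that paper
give $E\cR^2<\infty$. Together with (R4) and (Cn$\tau$) they give
$\sup_{n,m}E\chi^2<\infty$. Its condition (R2) and its growth conditions will not be
used. We take $V$ to be a Hilbert space because of the stochastic integrals in $V$,
which are also used in \cite{GM09}.
\end{rk}

\section{Stability of the schemes}

Assumption \ref{S} is in force in this section.

\subsection{Description of the perturbed scheme}

Fix $0\le j\le m$ and $\cF_{t_j}$-measurable $v_j,w_j\in V_n$. Let $f_i$, $j<i\le m$,
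be $\cF_{t_i}$-measurable with values in $V_n^*$. Let $g$ be a predictable
$H_n^{d_1}$-valued process with square integrable paths, vanishing outside $(t_j,T]$.
We call $f$ and $g$ \emph{defects}. For $i\ge j$ let $(w_i)$ solve \eqref{scheme}, and
let $(v_i)$ solve
\begin{equation}\label{pert}
v_{i+1}=v_i+\tau A_{i+\theta}(v_{i+\theta})+B_i(v_i)\Delta_iW
+\tau f_{i+1}+\int_{I_i}g\,dW .
\end{equation}
Put $e_i=v_i-w_i$, $a_i=A_i(v_i)-A_i(w_i)$, $b_i=B_i(v_i)-B_i(w_i)$, and
\begin{align*}
X_l^2&=\max_{j\le i\le l}|e_i|^2+\tau\sum_{i=j}^l\|e_i\|^2,& \cE&=X_m,\\
\cD(t)^2&=[e_j]^2+\tau\sum_{t_j<t_i\le t\wedge T}|f_i|_*^2+\int_{t_j}^t|g|^2ds,& \cD&=\cD(T).
\end{align*}

\begin{Def}
The family is \emph{$L_p$-stable} if $E\cE^p\le CE[e_j]^p$ whenever $f=0$ and $g=0$,
with $C$ independent of $(n,m)$, $j$, $v_j$ and $w_j$. Its \emph{critical exponent}
$p^*$ is the supremum of all such $p$.
\end{Def}

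\begin{Th}\label{stab}
We have $p^*\ge2+\mu/L_2$, where $\mu/0=\infty$. The estimate
\begin{equation}\label{main}
E\cE^p\le CE\cD^p
\end{equation}
holds with a constant independent of $(n,m)$, $j$, the starting values and the defects
if and only if $p<p^*$.
\end{Th}

The proof occupies the rest of this section.

\begin{rk}\label{loc}
Estimate \eqref{main} can be localized. Given $s>0$ and $F\in\cF_{t_j}$, replace $v_j$
by $w_j$ outside $F\cap\{[e_j]\le s\}$, multiply $f_i$ by
$\one_F\one_{\cD(t_i)\le s}$, and multiply $g(t)$ by $\one_F\one_{\cD(t-)\le s}$. The new
$\cD$ is at most $s\one_F$, and nothing changes on $F\cap\{\cD\le s\}$. Hence \eqref{main}
implies
\begin{equation}\label{local}
P(F,\ \cE>r,\ \cD\le s)\le C(s/r)^pP(F),\quad r>0.
\end{equation}
In the same way, $L_p$-stability implies $E\cE^p\one_F\le CE[e_j]^p\one_F$ when the
defects vanish.
\end{rk}

\subsection{An energy estimate}

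For $j\le i\le m$ and $t\in[t_i,t_{i+1})$, where $t_{m+1}=T+\tau$, set
$\bar e(t)=e_i$, $\bar b(t)=b_i$ and
$$
y(t)=e_i+(1-\theta)\tau a_i+b_i\,(W(t)-W(t_i))+\int_{t_i}^tg\,dW .
$$
Subtracting the two schemes gives
\begin{equation}\label{step}
e_i-\theta\tau a_i=y(t_i-)+\tau f_i,\quad j<i\le m .
\end{equation}
For $M\ge1$ we use the notation
$$
Z_i=\tau^{-1/2}\sup_{t\in I_i}|W(t)-W(t_i)|,\qquad
G=2\sup_t\Big|\int_{t_j}^tg\,dW\Big|,
$$
$$
J_M=\max_{j\le i\le m}\sqrt\tau\|e_i\|Z_i\one_{Z_i>M},\qquad
\eta_p(M)=EZ_0^p\one_{Z_0>M}.
$$
The function $\eta_p$ does not depend on $\tau$ and decays faster than any power
of $M$. Since $Z_i$ is independent of $\cF_{t_i}$ and
$\sum_i(\tau\|e_i\|^2)^{p/2}\le\cE^p$, we have
\begin{equation}\label{JG}
EJ_M^p\le\eta_p(M)E\cE^p,\qquad EG^p\le CE\cD^p,
\end{equation}
the second by BDG. By (S2) and (S3),
\begin{equation}\label{ye}
|y(t)-e_i|\le C\sqrt\tau\|e_i\|(1+Z_i)+G,\quad t\in[t_i,t_{i+1}).
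\end{equation}

\begin{lemma}\label{one}
Equation \eqref{step} implies $[e_i]\le C(|y(t_i-)|+\sqrt\tau|f_i|_*)$. Moreover, with a
constant $C_0\ge1$,
\begin{equation}\label{onestep}
X_{l+1}\le C_0\big(X_l+\sqrt\tau\|e_l\|Z_l+\cD+G\big).
\end{equation}
In particular $EX_{l+1}^p\le CEX_l^p+CE\cD^p$, and $E\cE^p<\infty$ if $E\cD^p<\infty$.
\end{lemma}

\begin{proof}
If $\theta=1$, pair \eqref{step} with $e_i$. By (S1) and $L\tau\le1$,
$$
\tfrac12|e_i|^2+\tfrac\lambda2\tau\|e_i\|^2\le|y(t_i-)|\,|e_i|+\tau|f_i|_*\|e_i\| .
$$
If $\theta=0$, then $\tau\vartheta(n)\le\lambda/L_1$, so that $[e_i]\le C|e_i|$ and
$\tau|f_i|\le C\sqrt\tau|f_i|_*$. This proves the first assertion. The others follow
from \eqref{ye}, \eqref{JG} and $X_{l+1}\le X_l+[e_{l+1}]$.
\end{proof}

\begin{lemma}\label{scalar}
On a bounded time interval let $\Psi\ge0$ be a semimartingale, $R$ an adapted
increasing process, $U\ge0$ a progressively measurable process and $\cM$ a continuous
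local martingale starting from $0$. Suppose that $\Psi$ and $R$ are right-continuous
and jump only at finitely many fixed times, that $\Psi\le R$ initially, that
$\Psi-\cM$ has finite variation, and that
$$
d\Psi\le-\alpha U\,dt+dR+d\cM,\qquad
d\langle\cM\rangle\le4\Psi\,(\beta U\,dt+dR)
$$
with constants $\beta\ge0$ and $\alpha>(p-2)\beta$. Then, with $C=C(p,\alpha,\beta)$,
$$
E\Big(\sup\Psi+\int U\,dt\Big)^{p/2}\le CE\sup R^{p/2}.
$$
\end{lemma}

\begin{proof}
Put $s=p/2$, $\Psi_*=\sup\Psi$ and $R_*=\sup R$, and assume $ER_*^s<\infty$. By adding a
small constant to $\Psi$ and $R$ we may assume that $\Psi$ is bounded away from zero. Stop
when $\Psi$, $\int U\,dt$ or $\langle\cM\rangle$ exceeds a large level. As
$\Delta\Psi\le\Delta R$, all the expectations below are then finite, and the stopping is
removed at the end by monotone convergence.

At a jump time, convexity gives $\Delta\Psi^s\le s\Psi^{s-1}\Delta R$. Hence, by It\^o's
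formula,
$$
\Psi^s(t)+s\big(\alpha-(p-2)\beta\big)\int^t\Psi^{s-1}U\,dr
\le C\Psi_*^{s-1}R_*+s\int^t\Psi^{s-1}d\cM .
$$
Let $Q=E\Psi_*^{s-1}R_*$. Taking expectations gives $E\int\Psi^{s-1}U\,dt\le CQ$. By
Davis' inequality,
\begin{align*}
sE\sup_t\Big|\int^t\Psi^{s-1}d\cM\Big|
&\le CE\Big(\Psi_*^s\int\Psi^{s-1}(U\,dt+dR)\Big)^{1/2}\\
&\le\tfrac12E\Psi_*^s+CQ .
\end{align*}
Thus $E\Psi_*^s\le CQ$, and $E\Psi_*^s\le CER_*^s$ by H\"older's inequality. Finally,
$\alpha\int U\,dt\le R_*+\sup|\cM|$, while by BDG
$$
E\sup|\cM|^s\le CE\Big[\Psi_*^{s/2}\Big(\int U\,dt+R_*\Big)^{s/2}\Big].
$$
Young's inequality gives the bound on $\int U\,dt$.
\end{proof}

\begin{proposition}\label{energy}
Estimate \eqref{main} holds if $(p-2)L_2<\mu$.
\end{proposition}

\begin{proof}
Let $0<\varepsilon\le\mu/4$. We spread the dissipation gained at $t_i$ over the following
time step by setting
$$
\Psi(t)=|y(t)|^2+(t_{i+1}-t)\big(|b_i|^2+(\mu-\varepsilon)\|e_i\|^2\big),
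\quad t\in[t_i,t_{i+1}).
$$
Since $(1-\theta)\tau|a_i|^2\le\lambda\|e_i\|^2$, we have $|e_i|^2\le C\Psi(t_i)$ and
$\Psi(t_j)\le C[e_j]^2$.

Let $j<i\le m$. The inequality $|y|^2\ge|e|^2+2(e,y-e)$ and \eqref{step} give
$$
|e_i|^2\le|y(t_i-)|^2+2\tau\langle\theta a_i+f_i,e_i\rangle .
$$
Also $|y(t_i)|^2=|e_i|^2+2(1-\theta)\tau\langle a_i,e_i\rangle+(1-\theta)\tau^2|a_i|^2$
and $\Psi(t_i-)=|y(t_i-)|^2$. Therefore \eqref{mon} yields
\begin{align*}
\Psi(t_i)-\Psi(t_i-)
&\le L\tau|e_i|^2+2\tau\langle f_i,e_i\rangle-\varepsilon\tau\|e_i\|^2\\
&\le L\tau|e_i|^2+\varepsilon^{-1}\tau|f_i|_*^2 .
\end{align*}
Between the grid points, by It\^o's formula,
$$
d\Psi=\big(|\bar b+g|^2-|\bar b|^2-(\mu-\varepsilon)\|\bar e\|^2\big)\,dt+d\cM,
\qquad d\cM=2\sum_k(y,\bar b_k+g_k)\,dW^k .
$$
By (S2), $|\bar b+g|^2-|\bar b|^2\le\varepsilon\|\bar e\|^2+C_\varepsilon|g|^2$. Hence
\begin{equation}\label{Psi}
d\Psi\le-(\mu-2\varepsilon)\|\bar e\|^2dt+dR+d\cM,
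\end{equation}
where, with $C_\varepsilon$ large enough,
$$
R(t)=C_\varepsilon\Big(\cD(t)^2+\tau\sum_{t_j\le t_i\le t}|e_i|^2+\int_{t_j}^t|\bar e|^2ds\Big).
$$
Moreover,
$$
d\langle\cM\rangle\le4\Psi|\bar b+g|^2dt
\le4\Psi\big((L_2+\varepsilon)\|\bar e\|^2dt+dR\big).
$$
Choose $\varepsilon$ so that $(p-2)(L_2+\varepsilon)<\mu-2\varepsilon$. Lemma \ref{scalar}
on $[t_j,t_{l+1})$, with $U=\|\bar e\|^2$, and Jensen's inequality give
\begin{equation}\label{gron}
EX_l^p\le CE\cD^p+C\tau\sum_{i=j}^lE|e_i|^p .
\end{equation}
By Lemma \ref{one}, $E|e_l|^p\le CEX_{l-1}^p+CE\cD^p$ for $l>j$. The discrete Gronwall
lemma now gives \eqref{main}.
\end{proof}

\subsection{The critical exponent}

We may assume that $\cD$ has the moment under consideration, and then so has $\cE$. For
$r>0$ let $\sigma=\min\{l\ge j:X_l>r\}$, so that $\{\sigma\le m\}=\{\cE>r\}$. By
\eqref{onestep} and $X_j\le\cD$,
\begin{equation}\label{over}
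X_\sigma\le C_0(2Mr+J_M+\cD+G)\quad\text{on }\{\cE>r\}.
\end{equation}

\begin{proposition}\label{open}
An $L_p$-stable family is $L_q$-stable for some $q>p$.
\end{proposition}

\begin{proof}
Let the defects vanish, so that $G=0$ and $\cD=[e_j]$. On each event $\{\sigma=l\}$ apply
$L_p$-stability from the index $l$, as in Remark \ref{loc}. Summing over $l$ and using
\eqref{over}, we get
$$
E\cE^p\one_{\cE>r}\le CEX_\sigma^p\one_{\cE>r}
\le CE\big(M^pr^p+J_M^p+\cD^p\big)\one_{\cE>r}.
$$
Let $0<\varepsilon\le1$ and $q=p+\varepsilon$. Multiply by $\varepsilon r^{\varepsilon-1}$
and integrate over $r>0$. By H\"older's inequality and \eqref{JG},
$$
E\cE^q\le C\big(\varepsilon M^p+\eta_{p+1}(M)^{p/q}\big)E\cE^q
+C(E\cD^q)^{p/q}(E\cE^q)^{\varepsilon/q},
$$
with $C$ independent of $M$ and $\varepsilon$. Note that $p/q\ge1/2$. Choose first $M$
large and then $\varepsilon$ small, so that the first term can be absorbed. Then
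$E\cE^q\le CE\cD^q$.
\end{proof}

\begin{proposition}\label{good}
If the family is $L_q$-stable and $p<q$, then \eqref{main} holds.
\end{proposition}

\begin{proof}
On $\{\sigma=l\}$ let $(z_i)_{i\ge l}$ solve the unperturbed scheme \eqref{scheme} with
$z_l=v_l$. Let $\cE'$ and $\cE''$ be defined like $\cE$, from the index $l$ on, for the
differences $z-w$ and $v-z$. Then $\cE\le X_\sigma+\cE'+\cE''$.

By $L_q$-stability and Chebyshev's inequality, for any $\Lambda>0$,
$$
P\big(\sigma=l,\ X_l\le4C_0Mr,\ \cE'>\Lambda r/3\big)\le C(M/\Lambda)^qP(\sigma=l).
$$
The sequences $v$ and $z$ start from the same value. So Proposition \ref{energy} for the
exponent $2$ and \eqref{local} give, for $0<\varepsilon\le1$,
$$
P(\sigma=l,\ \cE''>r,\ \cD\le\varepsilon r)\le C\varepsilon^2P(\sigma=l).
$$
Let $\Lambda\ge12C_0M$. On the event
$\{\cE>\Lambda r,\ J_M\le r,\ \cD+G\le\varepsilon r\}$ we have
$X_\sigma\le4C_0Mr\le\Lambda r/3$ by \eqref{over}, so $\cE'$ or $\cE''$ exceeds
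$\Lambda r/3$. Consequently,
\begin{multline*}
P(\cE>\Lambda r)\le C\big((M/\Lambda)^q+\varepsilon^2\big)P(\cE>r)\\
+P(J_M>r)+P(\cD+G>\varepsilon r).
\end{multline*}
Multiply by $p\Lambda^pr^{p-1}$ and integrate. By \eqref{JG},
$$
E\cE^p\le C\big(M^q\Lambda^{p-q}+\varepsilon^2\Lambda^p+\Lambda^p\eta_p(M)\big)E\cE^p
+C(\Lambda/\varepsilon)^pE\cD^p .
$$
Take $\Lambda=M^s$ with a fixed $s>q/(q-p)$. Then $M^q\Lambda^{p-q}$ and
$\Lambda^p\eta_p(M)$ tend to zero as $M\to\infty$. Choosing $M$ large and then
$\varepsilon$ small proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
The lower bound on $p^*$ follows from Proposition \ref{energy}. If $p<p^*$, then
\eqref{main} holds by Proposition \ref{good}. Conversely, \eqref{main} contains
$L_p$-stability, and so $p<p^*$ by Proposition \ref{open}.
\end{proof}

\section{Rate of convergence of the schemes}

\subsection{Moments and almost sure rates}

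We return to $e_i=\Pi_nu(t_i)-u_i$ and $j=0$. When a sequence $(n_N,m_N)$ of members of
the family is given, the corresponding quantities carry the index $N$. For the almost sure
results we assume that
\begin{equation}\label{as}
\sup_N\big(\chi_N+\rho_N^{-1}[e_0]_N\big)<\infty\quad\text{almost surely}.
\end{equation}

\begin{Th}\label{rate}
Let Assumptions \ref{R} and \ref{S} hold.

(i) For every $p<p^*$, and in particular when $(p-2)L_2<\mu$,
$$
E\cE^p\le C\big(E[e_0]^p+\rho^pE\chi^p+\tau^{p/2}E\cR^p\big).
$$

(ii) If \eqref{as} holds, then $\cE_N=o(N^\gamma\rho_N)$ almost surely for every
$\gamma>1/p^*$.
\end{Th}

By Remark \ref{compare}, the case $p=2$ of (i) gives \eqref{GM}, with \eqref{newCFL} in
place of \eqref{oldCFL}.

\begin{proof}
The sequence $v_i=\Pi_nu(t_i)$ solves \eqref{pert} with
\begin{align*}
f_{i+1}&=\frac1\tau\int_{I_i}\Pi_nA(s,u(s))\,ds-A_{i+\theta}(v_{i+\theta}),\\
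g(s)&=\Pi_nB(s,u(s))-B_i(v_i),\quad s\in I_i .
\end{align*}
By Jensen's inequality, \eqref{chi} and (S2),
$$
\cD\le[e_0]+C(\rho\chi+\Theta).
$$
Hence (i) follows from Theorem \ref{stab} and Lemma \ref{osc}.

Let $\varepsilon>0$. By Lemma \ref{osc} with a large exponent, the probabilities
$P(\Theta_N>N^\varepsilon\sqrt{\tau_N},\ \cR<r)$ are summable for each $r$. As
$\cR<\infty$ and $\sqrt\tau\le C\rho$, the Borel--Cantelli lemma and \eqref{as} show that
for every $\varepsilon>0$, almost surely,
\begin{equation}\label{Das}
\cD_N\le N^\varepsilon\rho_N\quad\text{for all large }N .
\end{equation}
Given $\gamma>1/p^*$, choose $p<p^*$ and $\varepsilon>0$ with $p(\gamma-\varepsilon)>1$. By
\eqref{local},
$$
P\big(\cE_N>N^\gamma\rho_N,\ \cD_N\le N^\varepsilon\rho_N\big)\le CN^{-p(\gamma-\varepsilon)},
$$
which is summable. So $\cE_N\le N^\gamma\rho_N$ eventually. As $\gamma>1/p^*$ is arbitrary,
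(ii) follows.
\end{proof}

\subsection{Example}

By the \emph{implicit Euler scheme} for \eqref{u} we mean \eqref{scheme} with $\theta=1$,
$V_n=V$, $\Pi_n$ the identity, $A_i=A(t_i,\cdot)$, $B_i=B(t_i,\cdot)$ and the exact initial
value. We take $\nu=1/2$ and $\varepsilon_n=0$ for it.

\begin{Th}\label{sharp}
Let $\lambda,L_2>0$ and $p_0=2+\lambda/L_2$. There is an equation \eqref{u} with
deterministic coefficients, $T=d_1=1$ and $\cR$ bounded, such that for large $m$ its
implicit Euler scheme satisfies Assumption \ref{S} with these constants, $\chi=0$, and
almost surely
\begin{equation}\label{div}
\limsup_{m\to\infty}m^{\gamma}|u(1)-u_m|=\infty\quad\text{for all }\gamma>\tfrac12-\tfrac1{p_0}.
\end{equation}
In particular $p^*=p_0$, and $E\cE^p=O(\tau^{p/2})$ fails for every $p>p_0$.
\end{Th}

\begin{proof}
\emph{The equation.} Put $\beta=\sqrt{L_2}$, $\alpha=(\lambda+\beta^2)/2$ and
$$
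\Lambda_k=1+\frac{4k\log2}{\beta^2p_0^2},\quad k\ge1 .
$$
Let $H=\mathbb C\times\ell_2$, regarded as a real space, and
$\|(x,z)\|^2=|x|^2+\sum_k\Lambda_kz_k^2$. Consider
\begin{align*}
dx&=-\tfrac12x\,dt+\ii x\,dW,& x(0)&=1,\\
dz_k&=\big(-\alpha\Lambda_kz_k+k^{-2}\big||x|-1\big|\big)\,dt
+\beta\sqrt{\Lambda_k}\,\phi_k(t)z_k\,dW,& z_k(0)&=0,
\end{align*}
where $\phi_k$ is smooth, $|\phi_k|\le1$, and $\phi_k=0$ on $[0,1/2]$. The coupling term is
Lipschitz in $H$. So (S1) and (S2) hold with the given $\lambda$ and $L_2$. The solution is
$x=e^{\ii W}$, $z=0$. Hence $\cR$ is constant and $\chi=0$. The scheme reads
\begin{equation}\label{exs}
\begin{aligned}
x_{i+1}&=\frac{1+\ii\Delta_iW}{1+\tau/2}\,x_i,\\
z_{k,i+1}&=\frac{(1+\beta\sqrt{\Lambda_k}\phi_k(t_i)\Delta_iW)\,z_{k,i}
+\tau k^{-2}\big||x_{i+1}|-1\big|}{1+\alpha\Lambda_k\tau}.
\end{aligned}
\end{equation}
Below, \emph{w.h.p.}\ means with probability tending to one as $k\to\infty$.

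\emph{Choice of $\phi_k$.} Let $\mathcal P_k$ be the set of primes in $(2^k,2^{k+1}]$. By
Chebyshev's bound it has at least $c2^k/k$ elements. For $m\in\mathcal P_k$ put
$i_0=(m+1)/2$. Let $\psi_m$ be equal to a sign $s_i^m$ on $I_i$ for $i_0\le i<m$, and to zero
elsewhere. For large $k$ the signs can be chosen so that
\begin{equation}\label{orth}
\Big|\int_0^1\psi_m\psi_{m'}\,dt\Big|\le2^{-k/4}
\quad\text{for distinct }m,m'\in\mathcal P_k .
\end{equation}
Indeed, take independent random signs. Given $\psi_{m'}$, the integral is a Rademacher sum of
variance at most $2^{-k}$. By Hoeffding's inequality, \eqref{orth} fails for a given pair with
probability at most $2\exp(-2^{k/2}/2)$, and there are at most $4^k$ pairs.

The points $i/m$ with $0<i<m$ and $m\in\mathcal P_k$ are all distinct. So we can choose
$\phi_k$ with $\phi_k(i/m)=s_i^m$ for all $m\in\mathcal P_k$ and $i_0\le i<m$. For the finitely
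many remaining $k$ put $\phi_k=0$.

\emph{The error at time $1/2$.} By \eqref{exs}, $\log|x_l|$ is a sum of $l$ independent
identically distributed terms with mean $O(\tau^2)$, variance asymptotic to $\tau^2/2$, and
third absolute moment $O(\tau^3)$. Hence $\sqrt m(|x_l|-1)$ converges in law to $N(0,1/4)$
when $m\to\infty$ and $t_l\to1/2$. It follows that
$$
P\big(\big||x_l|-1\big|<m^{-1/2}/k\big)\to0\quad\text{as }k\to\infty,
$$
uniformly over $m\in\mathcal P_k$ and $t_l\in[1/2-1/k,1/2]$. Call $m$ \emph{good} if
$\big||x_l|-1\big|\ge m^{-1/2}/k$ for at least half of these $l$. By two applications of
Markov's inequality, w.h.p.\ at least half of the elements of $\mathcal P_k$ are good. The set
of good $m$ is $\cF_{1/2}$-measurable. Since $\Lambda_k\le Ck$ and $\phi_k(t_i)=0$ for $i<i_0$,
\eqref{exs} gives for good $m$
\begin{equation}\label{feed}
z_{k,i_0}=\sum_{l=1}^{i_0}\frac{\tau k^{-2}\big||x_l|-1\big|}{(1+\alpha\Lambda_k\tau)^{i_0-l+1}}
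\ge ck^{-4}m^{-1/2}.
\end{equation}

\emph{Amplification.} The variables $S_m=\int_0^1\psi_m\,dW$, $m\in\mathcal P_k$, are jointly
Gaussian and independent of $\cF_{1/2}$. Their variances are at most $1/2$, and by \eqref{orth}
$E(S_m-S_{m'})^2\ge1-o(1)$ for $m\ne m'$. We use two facts on centred Gaussian vectors, see
\cite{BLM}. The expected maximum does not decrease when all mean square distances increase
(Sudakov--Fernique), and the variance of the maximum is at most the largest variance.
Condition on $\cF_{1/2}$ and compare with independent variables of variance $1/2-o(1)$. This
shows that, for each $\varepsilon>0$, w.h.p.\ there is a good $m$ with
$$
S_m\ge(1-\varepsilon)\sqrt{k\log2}.
$$
By Gaussian and chi-square tail bounds, w.h.p.\ all $m\in\mathcal P_k$ satisfy
$$
\max_i|\Delta_iW|\le k2^{-k/2},\qquad\sum_{i_0\le i<m}(\Delta_iW)^2\le\tfrac12+\tfrac1k .
$$
On these events all the multipliers in the recursion for $z_k$ are positive. We drop the
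nonnegative forcing term and use $\log(1+r)\ge r-r^2/2-|r|^3$ for $|r|\le1/2$. As
$2\alpha+\beta^2=\beta^2p_0$, the good $m$ found above satisfies
\begin{align*}
\log\frac{z_{k,m}}{z_{k,i_0}}
&\ge\beta\sqrt{\Lambda_k}\,S_m-\tfrac14(2\alpha+\beta^2)\Lambda_k-o(k)\\
&\ge\frac{(1-2\varepsilon)\,k\log2}{p_0}-o(k).
\end{align*}
Together with \eqref{feed}, this shows that w.h.p.\ some $m\in\mathcal P_k$ has
$z_{k,m}\ge m^{-1/2+(1-3\varepsilon)/p_0}$. Events whose probabilities tend to one occur
infinitely often almost surely, and so \eqref{div} holds.

We have $p^*\ge p_0$ by Theorem \ref{stab}. If $E\cE^p=O(\tau^{p/2})$ held for some $p>p_0$,
the Borel--Cantelli lemma would contradict \eqref{div}. By Theorem \ref{rate}(i) this also
gives $p^*\le p_0$.
\end{proof}

\begin{rk}
The example satisfies conditions (R1)--(R4) of \cite{GM09} with $\nu=1/2$, if the auxiliary
spaces $\mathcal V=\mathcal H$ there are given the weights $\Lambda_k^3(1+\sup|\phi_k'|^2)$.
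For $\nu<1/2$, add $\tau^\nu$ to $\big||x|-1\big|$ in the discrete operators. The scheme is then
consistent of order $\tau^\nu$, and \eqref{feed} becomes $z_{k,i_0}\ge ck^{-3}m^{-\nu}$. The
same proof gives \eqref{div} for all $\gamma>\nu-1/p_0$. Thus Theorem \ref{rate}(ii) is sharp
for every $\nu$. If $\nu<1/p_0$, the approximations are almost surely unbounded, although they
converge in mean square with order $\nu$.
\end{rk}

\section{Noise of transport type}

\subsection{Conditions and stability}

First order differential operators are skew-symmetric up to bounded operators. The next
condition expresses this. It allows for the symmetric part of one-sided differences of mesh
size $h_n$. For Galerkin approximations one can take $h_n=0$.

\begin{assumption}\label{T}
In the notation of Assumption \ref{S}, there are numbers $0\le h_n\le\varepsilon_n$ such that
$$
\sum_k|(b_k,e)|\le K\big(|e|^2+h_n\|e\|^2\big).
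$$
\end{assumption}

We write $\kappa=\tau+h_n^2$.

\begin{proposition}\label{skew}
Let Assumptions \ref{S} and \ref{T} hold. Then, for every $p$, the perturbed scheme
\eqref{pert} satisfies
\begin{equation}\label{skewest}
E\cE^p\le CE\cD^p+C\kappa^{p/2}E\max_i\|e_i\|^p .
\end{equation}
If $\sigma$ is a stopping time of $(\cF_{t_i})_i$, the same holds with $e_i\one_{i<\sigma}$ in
place of $e_i$ in $\cE$ and in the last term.
\end{proposition}

\begin{proof}
Assume $E\cD^p<\infty$. Take $\Psi$, $R$ and $\cM$ from the proof of Proposition \ref{energy},
with $\varepsilon=\mu/4$. For $M_0\ge1$ put
$$
\Upsilon(t)=\sup_{s\le t}\big(h_n^2\|\bar e(s)\|^2+|y(s)-\bar e(s)|^2\big),\qquad
\tilde\Psi=\Psi+M_0\Upsilon .
$$
Then $|\bar e|^2\le2\tilde\Psi$ and $\Upsilon\le\tilde\Psi/M_0$. Writing
$y=\bar e+(y-\bar e)$, we get from Assumption \ref{T} and (S2)
$$
\sum_k(y,\bar b_k)^2\le C\big(|\bar e|^4+\Upsilon\|\bar e\|^2\big)
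\le C\tilde\Psi\big(|\bar e|^2+M_0^{-1}\|\bar e\|^2\big).
$$
Hence, with $C$ independent of $M_0$,
$$
d\langle\cM\rangle\le4\tilde\Psi\big(CM_0^{-1}\|\bar e\|^2dt+C\,dR\big).
$$
By \eqref{Psi}, Lemma \ref{scalar} applies to $\tilde\Psi$ with $\alpha=\mu/2$, $\beta=C/M_0$
and the increasing process $CR+M_0\Upsilon$, once $M_0$ is large enough for the given $p$. We
obtain \eqref{gron} with the additional term $CE\sup\Upsilon^{p/2}$. As before,
$$
E\cE^p\le CE\cD^p+CE\sup\Upsilon^{p/2}.
$$
By \eqref{ye}, for every $M\ge1$,
$$
\sup\Upsilon\le CM^2\kappa\max_i\|e_i\|^2+CJ_M^2+CG^2 .
$$
By \eqref{JG} the term with $J_M$ can be absorbed for large $M$. This proves \eqref{skewest}.

For the last assertion, set $e_i$, $a_i$, $b_i$, $y$ and $g$ equal to zero from time $t_\sigma$
on. Then $\Psi$ jumps down to zero at $t_\sigma$ and stays there. So \eqref{JG}, \eqref{ye},
\eqref{onestep} and \eqref{Psi} remain valid, and the proof is unchanged.
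\end{proof}

\subsection{Rate of convergence}

\begin{Th}\label{transport}
Let Assumptions \ref{R}, \ref{S} and \ref{T} hold.

(i) For every $p$ there is $c_p>0$ with the following property. If
$\|v\|^2\le\vartheta(n)|v|^2$ on $V_n$ and $\kappa\vartheta(n)\le c_p$ for all members of the
family, then $p<p^*$.

(ii) Let $|\cdot|_{\mathcal H_n}:V_n\to[0,\infty]$ be Borel functions such that
\begin{equation}\label{interp}
\|v\|^2\le K|v|\,|v|_{\mathcal H_n},\qquad
\sup_{n,m}E\max_i|e_i|_{\mathcal H_n}^2<\infty .
\end{equation}
Then along every sequence satisfying \eqref{as} and $\kappa_N=O(1/N)$, almost surely
$$
\cE_N=o(N^\gamma\rho_N)\quad\text{for every }\gamma>0 .
$$
\end{Th}

\begin{proof}
In case (i) the last term of \eqref{skewest} is at most $Cc_p^{p/2}E\cE^p$. It can be absorbed
if $c_p$ is small, and Theorem \ref{stab} applies.

For (ii) let $\Gamma=\max_i|e_i|_{\mathcal H_n}$ and $r,s>0$. Truncate the defects and the
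initial error at the level $r$ as in Remark \ref{loc}. Let $\sigma$ be the first index at which
the $\mathcal H_n$-norm of the resulting error exceeds $s$, and let $\tilde\cE$ be computed from
this error before $\sigma$. Proposition \ref{skew} and \eqref{interp} give
$$
E\tilde\cE^p\le Cr^p+C(\kappa s)^{p/2}E\tilde\cE^{p/2}.
$$
Since $E\tilde\cE^p$ is finite, $E\tilde\cE^p\le C(r+\kappa s)^p$. Also $\tilde\cE=\cE$ on
$\{\cD\le r,\ \Gamma\le s\}$.

Now take $r=N^\varepsilon\rho_N$ and $s=N^{1/2+\varepsilon}$. Then
$\kappa_Ns\le CN^\varepsilon\sqrt{\kappa_N}\le Cr$. Therefore
$$
P\big(\cE_N>N^{2\varepsilon}\rho_N,\ \cD_N\le r,\ \Gamma_N\le s\big)\le CN^{-p\varepsilon},
$$
which is summable for large $p$. By \eqref{interp}, $P(\Gamma_N>s)\le CN^{-1-2\varepsilon}$ is
summable too. The Borel--Cantelli lemma and \eqref{Das} finish the proof.
\end{proof}

\section{Examples of approximations of stochastic PDEs}

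In this section $|\cdot|_l$ is the norm of the Sobolev space $H^l=W^l_2(\RR^d)$, and we take
$V=H^1$ and $H=H^0$.

\subsection{Quasilinear equations}

Consider on $\RR^d$ the equation
\begin{equation}\label{spde}
du=\big(\mathcal L(t)u+F(t,x,\nabla u,u)\big)\,dt+\sum_k\big(M_k(t)u+g_k(t)\big)\,dW^k,
\end{equation}
where
$$
\mathcal L=\sum_{|\alpha|,|\beta|\le1}D^\alpha(a^{\alpha\beta}D^\beta\,\cdot\,),\qquad
M_k=\sum_{|\alpha|\le1}b_k^\alpha D^\alpha .
$$
All data are predictable, and $F=F(t,x,\zeta)$ is differentiable in
$(x,\zeta)\in\RR^d\times\RR^{d+1}$. The following conditions, in which $E\eta<\infty$, are
implied by (A1)--(A5) of \cite{GM09} with $l=2$.

\smallskip
\noindent{\bf(A1)} The matrix
$(a^{\alpha\beta}-\frac12\sum_kb_k^\alpha b_k^\beta)_{|\alpha|=|\beta|=1}$ is uniformly positive
definite.

\noindent{\bf(A2)} $E|u_0|_2^2<\infty$.

\noindent{\bf(A3)} The functions $a^{\alpha\beta}$, $b_k^\alpha$ and their $x$-derivatives up to
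order $2$ are bounded by $K$.

\noindent{\bf(A4)} $|\nabla_\zeta F|\le K$, $|\nabla_xF|\le K|\zeta|+\xi(t,x)$, and
$|F(t,\cdot,0)|_0^2+|\xi(t)|_0^2+|g(t)|_2^2\le\eta$.

\noindent{\bf(A5)} The functions $a^{\alpha\beta}$ and $b_k^\alpha$ are $1/2$-H\"older in $t$
with constant $K$, $|F(t,x,\zeta)-F(s,x,\zeta)|\le K|t-s|^{1/2}|\zeta|$, and
$|g(t)-g(s)|_0^2\le\eta|t-s|$.

\smallskip
Under (A1)--(A4) equation \eqref{spde} has a unique solution, and
\begin{equation}\label{reg}
E\sup_{t\le T}|u(t)|_2^2+E\int_0^T|u(t)|_3^2\,dt<\infty ;
\end{equation}
see \cite[Section 6.1]{GM09}. Hence Assumption \ref{R} holds and $E\cR^2<\infty$.

For $0<h\le1$ let $\delta_{l}$ and $\delta_{-l}$ be the forward and backward difference quotients
with step $h$ in the $l$-th coordinate. Let $\delta^\alpha$ and $\delta_-^\alpha$ be their products,
and $\nabla_h=(\delta_1,\dots,\delta_d)$. The space $W_h^r$ consists of the functions on
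$h\mathbb Z^d$ with finite norm
$$
|v|_{h,r}^2=\sum_{|\alpha|\le r}\sum_z|\delta^\alpha v(z)|^2h^d .
$$
The data need not have point values, so we use the averages $\Pi_h\varphi(z)$ of $\varphi$ over
the cells $z+[0,h)^d$. Define
$$
\mathcal L_h=\sum_{\alpha,\beta}\delta_-^\alpha(a^{\alpha\beta}\delta^\beta\,\cdot\,),\qquad
M_{k,h}=\sum_\alpha b_k^\alpha\delta^\alpha,
$$
and let $F_h(t,v)(z)$ be the average of $x\mapsto F(t,x,\nabla_hv(z),v(z))$ over the cell of $z$.
We consider \eqref{scheme} in $V_n=W_h^1$, $H_n=W_h^0$, with the initial value $\Pi_hu_0$ and
$$
A_i(v)=\mathcal L_h(t_i)v+F_h(t_i,v),\qquad B_{k,i}(v)=M_{k,h}(t_i)v+\Pi_hg_k(t_i).
$$

\begin{Th}\label{fd}
Let {\rm(A1)--(A5)} hold, and let $d\ge1$. There is $c>0$ such that the following is true for the
implicit scheme with $\tau\le c$ and for the explicit scheme with $\tau\le ch^2$. We have
$E\cE^2\le C(\tau+h^2)$, and along every sequence with $\tau_N+h_N^2=O(1/N)$, almost surely
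$$
\cE_N=o\big(N^\gamma(\sqrt{\tau_N}+h_N)\big)\quad\text{for every }\gamma>0 .
$$
In particular, if $h=O(m^{-1/2})$, then $\cE=o(m^{\gamma-1/2})$ almost surely as $m\to\infty$.
\end{Th}

\begin{proof}
\emph{Monotonicity and Assumption \ref{T}.} The adjoint of $\delta_l$ is $-\delta_{-l}$. For
$|\alpha|\le2$, the commutator of $\delta^\alpha$ with a coefficient is bounded from
$W_h^{|\alpha|-1}$ to $W_h^0$, by (A3). Hence (A1) gives, for $r=0$ and $r=2$,
\begin{equation}\label{garding}
2(\mathcal L_hv,v)_{h,r}+\sum_k|M_{k,h}v|_{h,r}^2\le-c|v|_{h,r+1}^2+C|v|_{h,r}^2 .
\end{equation}
Also $F_h$ is Lipschitz from $W_h^1$ to $W_h^0$, and $\vartheta(n)\le C/h^2$. So Assumption \ref{S}
holds. The identity $2v\,\delta_lv=\delta_l(v^2)-h(\delta_lv)^2$ and summation by parts give
Assumption \ref{T} with $h_n=h$.

\emph{Consistency.} The operator $\Pi_h$ commutes with $\delta_{\pm l}$, and
$|\Pi_h\varphi|_{h,r}\le|\varphi|_r$. If grid functions are extended as constants on the cells and
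$a$ is Lipschitz, then
\begin{gather*}
|\varphi-\Pi_h\varphi|_0\le Ch|\varphi|_1,\qquad
|D_l\varphi-\delta_{\pm l}\varphi|_0\le Ch|\varphi|_2,\\
|\Pi_h(a\varphi)-a\Pi_h\varphi|_{h,0}\le Ch|\varphi|_0 .
\end{gather*}
For $\varphi\in H^3$ write
\begin{multline*}
\Pi_hD^\alpha(aD^\beta\varphi)-\delta_-^\alpha(a\,\delta^\beta\Pi_h\varphi)
=\Pi_h(D^\alpha-\delta_-^\alpha)(aD^\beta\varphi)\\
+\delta_-^\alpha\big(\Pi_h(aD^\beta\varphi)-a\Pi_h\delta^\beta\varphi\big).
\end{multline*}
With $a=a^{\alpha\beta}$, both terms are at most $Ch|\varphi|_3$ in $V_n^*$. The same estimates
bound $\Pi_hM_k\varphi-M_{k,h}\Pi_h\varphi$ and
$\Pi_hF(t,\cdot,\nabla\varphi,\varphi)-F_h(t,\Pi_h\varphi)$ by $Ch|\varphi|_2$ in $H_n$. By (A5),
shifting the time in the discrete operators by at most $\tau$ costs at most
$C\sqrt\tau(|\varphi|_1+\sqrt\eta)$. Hence, with $\nu=1/2$ and $\varepsilon_n=h$,
$$
\chi^2\le C\int_0^T|u(t)|_3^2\,dt+C\eta
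$$
for all $h$ and $\tau$. As $e_0=0$, condition \eqref{as} holds, and Theorem \ref{rate}(i) gives the
mean square estimate.

\emph{A bound in $W_h^2$.} Summation by parts gives $|v|_{h,1}^2\le C|v|_{h,0}|v|_{h,2}$. By
\eqref{reg}, condition \eqref{interp} with $\mathcal H_n=W^2_h$ will follow from
\begin{equation}\label{H2}
E\max_{1\le i\le m}|u_i|_{h,2}^2\le C .
\end{equation}
We now work in the triple $W_h^3\hookrightarrow W_h^2\hookrightarrow(W_h^3)^*$, in which
$|v|_*\le C|v|_{h,1}$. By \eqref{garding}, the linear operators $\mathcal L_h(t_i)$ and
$M_{k,h}(t_i)$ satisfy Assumption \ref{S} in this triple, if $c$ is small. By (A4),
$$
|F_h(t,v)|_{h,1}^2\le C(|v|_{h,2}^2+\eta).
$$
We claim that $E[u_\theta]^2\le C$, where for $\theta=0$ we mean $\Pi_hu_0$. For $\theta=0$ this
follows from $\tau\le ch^2$. For $\theta=1$, write the first step as \eqref{step} with
$y=\Pi_hu_0$ and $f_1=F_h(t_1,u_1)+\tau^{-1}B_0(\Pi_hu_0)\Delta_0W$. Lemma \ref{one} gives
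$$
[u_1]\le C\Big(|u_0|_2+\sqrt\tau\big(|u_1|_{h,2}+\sqrt\eta\big)+|B_0(\Pi_hu_0)|_{h,1}Z_0\Big).
$$
The claim follows for small $\tau$, since $Z_0$ is independent of $\cF_0$.

From the index $\theta$ on, $(u_i)$ solves the linear scheme with the defects
$F_h(t_{i+\theta},u_{i+\theta})$ and $\Pi_hg(t_i)$. Set these defects to zero after time $t_l$, and
apply \eqref{main} with $p=2$ and $w=0$. This yields
$$
E\max_{\theta\le i\le l}|u_i|_{h,2}^2\le C+C\tau\sum_{\theta\le i\le l}E|u_i|_{h,2}^2 .
$$
The right-hand side is finite, because for fixed $h$ all the discrete norms are equivalent. For
small $\tau$, Gronwall's lemma gives \eqref{H2}. It remains to apply Theorem \ref{transport}(ii).
\end{proof}

\subsection{Linear stochastic PDEs}

Let $d=d_1=1$ and $0<\beta^2<2$. The equation
\begin{equation}\label{model}
du=D^2u\,dt+\beta Du\,dW,\qquad u_0(x)=\frac1{\pi(1+x^2)},
\end{equation}
shows that $p^*$ can be finite for transport noise, and that \eqref{newCFL} is sharp. The Fourier
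transform of its solution has modulus $\exp(-|\xi|-(1-\beta^2/2)\xi^2t)$. So all Sobolev norms of
$u$ are bounded by constants. For a standard normal variable $Z$ put
$$
\varphi_p(x)=\frac{\big(E|1+\ii\beta\sqrt xZ|^p\big)^{1/p}}{1+x},\qquad
p_\beta=\sup\{p:\varphi_p\le1\text{ on }(0,\infty)\}.
$$
Since $\varphi_p(1)\to\infty$ as $p\to\infty$, the number $p_\beta$ is finite.

\begin{Th}\label{lin}
(i) The implicit Euler scheme for \eqref{model} has $p^*=p_\beta$. For $p>p_\beta$ the moment
$E|u(T)-u_m|_0^p$ grows at least exponentially in $m$. Nevertheless $\cE=o(m^{\gamma-1/2})$ almost
surely for every $\gamma>0$.

(ii) The explicit finite difference scheme for \eqref{model} satisfies {\rm(S1)} and {\rm(S2)} with
$\lambda=2-\beta^2$, $L_1=1$ and $L_2=\beta^2$, and $\vartheta(n)=1+4/h^2$. If $4\tau/h^2$ is a
constant larger than $\lambda$, and the scheme starts from the restriction of $u_0$ to the grid, then
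$E|u_m|_{h,0}^2\to\infty$ as $m\to\infty$.
\end{Th}

\begin{proof}
(i) One step multiplies the Fourier transform by $(1+\ii\beta\xi\Delta_iW)/(1+x)$, where
$x=\tau\xi^2$. Let $p>p_\beta$. Choose $0<x_1<x_2$ with
$$
r:=\varphi_p(x_1)\frac{1+x_1}{1+x_2}>1 .
$$
Keeping only the frequencies with $x_1\le x\le x_2$, we get from Plancherel's identity
$$
(E|u_m|_0^p)^{1/p}\ge ce^{-C\sqrt m}\,r^m .
$$
This proves the divergence. As $\chi=0$ and $\cR$ is bounded, it also gives $p^*\le p_\beta$ by
Theorem \ref{rate}(i).

Conversely, let $p<q<p_\beta$. Consider two solutions of the scheme started at the index $j$, and
condition on $\cF_{t_j}$. For each $\xi$, the sequence $|\hat e_i(\xi)|^q$ is a supermartingale.
Hence $\max_i|\hat e_i(\xi)|$ has $L_p$-norm at most $C|\hat e_j(\xi)|$. Next,
$$
\varphi_2(x)^2=\frac{1+\beta^2x}{(1+x)^2}\le\frac1{1+(2-\beta^2)x}.
$$
Since $\varphi_q\le1$, H\"older's inequality gives $\varphi_p\le\varphi_2^s$ for some $s>0$. Thus
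$x\sum_{i\ge0}\varphi_p(x)^{2i}\le C(1+x)$. Minkowski's inequality in $L_{p/2}$, applied to the sum
over $i$ and the integral over $\xi$, now gives $L_p$-stability. So $p^*=p_\beta$.

Assumption \ref{T} holds with $h_n=0$. The scheme commutes with $D$, so \eqref{main} with $p=2$,
applied to the derivatives of $u_i$, gives \eqref{interp} with $\mathcal H_n=H^2$.
Theorem \ref{transport}(ii) yields the almost sure order.

(ii) The constants follow by summation by parts. One step multiplies the second moment of the discrete
Fourier transform by
$$
(1-x)^2+\beta^2x=1+x(x-\lambda),\qquad x=4\tau h^{-2}\sin^2(h\xi/2).
$$
If $4\tau/h^2>\lambda$, this is at least a constant $r>1$ for $h\xi$ in a fixed interval ending at
$\pi$. By Poisson summation the transform of the initial value is at least $e^{-\pi/h}$ there. Hence
$E|u_m|_{h,0}^2\ge ce^{-2\pi/h}r^m$. This tends to infinity, because $m$ is proportional to $h^{-2}$.
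\end{proof}

In this example \eqref{newCFL} allows $\tau\vartheta(n)$ up to the true threshold $2-\beta^2$, whereas
\eqref{oldCFL} requires $\tau\vartheta(n)<(\sqrt2-|\beta|)^2$.

\end{document}
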